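# Multiplicative control of Floquet multipliers and the Kupka–Smale theorem for reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider systems $u_t=D\Delta u+f(x,u)$ of $m\ge2$ equations on a bounded domain of $\mathbb R^d$, $d\geq1$. For generic kinetics $f$, we prove that all equilibria and periodic orbits are hyperbolic, that their stable and unstable manifolds are transverse, and that the Floquet multipliers of each periodic orbit are simple and nonresonant. No dependence of $f$ on $\nabla u$ is allowed. The same holds for generic homogeneous kinetics $f(u)$ on a generic $C^k$ domain, if $d\ge2$, $m>d(d+5)$ and $k$ is large. The multipliers are moved by two multiplicative impulses separated by a short phase of uncontrolled diffusion.

## 1. Introduction

This paper is concerned with the generic dynamics of the Dirichlet problem

$$
\begin{cases}u_t=D\Delta u+f(x,u)&\text{in }\Omega\times(0,\infty),\\ u=0&\text{on }\partial\Omega\times(0,\infty).\end{cases}\tag{1.1}
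$$

Here $\Omega\subset\mathbb R^d$ is a bounded connected open set, $u$ takes values in $\mathbb R^m$ with $m\ge2$, and $D=\operatorname{diag}(\kappa_1,\dots,\kappa_m)$ with constants $\kappa_i>0$. We also treat the homogeneous case $f=f(u)$.

A dynamical system is *Kupka–Smale* if its equilibria and periodic orbits are hyperbolic and their stable and unstable manifolds meet transversally. Kupka [13] and Smale [20] proved that a generic vector field has this property. For a partial differential equation the problem is harder, because the perturbation must respect the form of the equation.

For scalar parabolic equations on an interval, transversality is automatic (Henry [9], Angenent [1]). The circle was settled by Czaja and Rocha [5] and Joly and Raugel [10, 11]. These works use the zero number, which is not available for systems. Brunovský and Poláčik [3] treated (1.1) with $m=1$ in any dimension, where the flow is gradient and has no periodic orbits. Poláčik [17] showed that generic transversality can fail within the class $f=f(u)$.

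The closest work is that of Brunovský, Joly and Raugel [2]. They prove generic transversality for scalar equations with nonlinearity $f(x,u,\nabla u)$, mention extensions to systems, and leave the hyperbolicity of periodic orbits open. Their perturbations depend on $\nabla u$. To our knowledge, neither generic transversality nor generic hyperbolicity of periodic orbits was known for (1.1), even for two equations on an interval. We prove both. There are two obstacles.

First, to perturb $f$ along only a small piece of an orbit, one needs the curve $t\mapsto u(x,t)$ not to retrace itself. For the curve $(u,\nabla u)(x,\cdot)$, such a property is proved in [2] for every smooth nonlinearity. Without the gradient it can fail on open sets, for instance when $u=(v,0,\dots,0)$ and $v_t$ changes sign. We show that retracing forces $u$ to solve an overdetermined system, which has no solution for generic $f$.

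Second, a perturbation that preserves a periodic orbit $p$ acts on the linearized system as a multiplicative control,

$$
v_t=D\Delta v+f_u(x,p)v+M(x,t)v,\qquad Mp_t=0.\tag{1.2}
$$

The constraint excludes the choice $M=cI$, which would shift all multipliers.

Here, like Cannarsa, Floridia and Khapalov [4], we combine multiplicative controls with diffusion. They alternate short multiplicative actions, which reshape a profile $w$ near its zeros, with phases of uncontrolled diffusion, which then move these zeros with the chosen velocity $-w_{xx}/w_x$. We apply to (1.2) one such action, one diffusion phase, and a second action. If the multipliers could not be moved freely, a certain combination of solutions would be insensitive to the first reshaping. Prescribing the Taylor polynomial of the profile, as [4] does up to order two, shows that this is impossible.

Other ingredients also have precedents. The control of linearized return maps goes back to Klingenberg and Takens [12], and second order control arguments are used for it in [14]. Comparing the local and the regularizing parts of a second variation is a device of Henry [8]. The counting of jets follows Thom's transversality method, in the spirit of [16].

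#### Motivations and future perspectives

Systems of the form (1.1) model chemical oscillators, competing populations and pattern formation. Their reaction rates depend on concentrations and not on gradients. Hyperbolicity and transversality are standing hypotheses when one continues an oscillation in a parameter or deduces chaos from a homoclinic orbit, and our results justify them within this class. For homogeneous kinetics, our bound on $m$ is unlikely to be optimal, and we do not settle the case of few species.

#### Outline of the paper

Section 2 states the results. Section 3 deduces them from two tools: Theorem 3, on localizing perturbations, and Theorem 4, on controlling the multipliers. These are proved in Sections 4 and 5.

## 2. Problem formulation and results

We treat two cases together:

- **(I)** $f=f(x,u)$, and we write $\hat u=(x,u)$;
- **(II)** $f=f(u)$, and we write $\hat u=u$.

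The reaction term is then $f(\hat u)$. We write $f'$ for the derivative in $u$, and $L_i=\partial_t-\kappa_i\Delta$.

#### Functional setting and well-posedness

Let $\partial\Omega$ be of class $C^3$, fix $q>\max(d,2)$, and set $X=W_0^{1,q}(\Omega;\mathbb R^m)$. We use three standard facts.

**(F1) The semiflow** [7, Chapter 3]. Problem (1.1) defines a local semiflow $S_f(t)$ on $X$. For $t>0$, the map $(t,y,f)\mapsto S_f(t)y$ is $C^r$ when $f$ varies in $C^r$. Its derivative in $y$ is the compact operator $U(t,0)$, where $U(t,s)$ is the evolution operator of

$$
v_t=D\Delta v+f'(\hat u)v,\qquad v|_{\partial\Omega}=0.\tag{2.1}
$$

This operator also acts on $L^2$, with the same nonzero eigenvalues and multiplicities. For smooth $f$, solutions defined for all $t\in\mathbb R$ are smooth inside $\Omega$, and $C^{k-1}$ up to a boundary of class $C^k$.

**(F2) Unique continuation.** Let $v$ be a strong solution of $|v_t-D\Delta v|\le C|v|$ in $W\times I$, with $W$ open and connected. If $v=0$ in $W'\times I$ for a nonempty open $W'\subset W$, then $v=0$ in $W\times I$. This follows from the scalar Carleman estimates [6, 19], since one weight serves for all the $L_i$. By extension by zero, the same holds if $W=\Omega$ and $v=\partial_\nu v=0$ on an open piece of $\partial\Omega$ for $t\in I$.

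If $v$ satisfies the Dirichlet condition and vanishes at one time, it vanishes at all times [15]. These statements also hold with time reversed.

**(F3) Invariant manifolds** [7, 18]. A hyperbolic equilibrium or periodic orbit is a hyperbolic fixed point of the time-one map or of a Poincaré map, and it persists for nearby $f$. Its local unstable manifold consists of the points with a backward orbit in a fixed small neighbourhood. It is a graph $z\mapsto\iota_f(z)$ over a finite-dimensional ball. Its local stable manifold is defined likewise by forward orbits. It is the zero set of a submersion $H_f$ from an open subset of $X$ to a finite-dimensional space. Both maps are jointly $C^r$ when $f$ varies in $C^r$.

#### Problem formulation

Let $p$ be a nonconstant periodic solution with minimal period $T$. Its *multipliers* are the nonzero eigenvalues of $U(T,0)$. One of them is $1$, with eigenvector $p_t(0)$.

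**Definition 2.1.** The orbit $p$ is *nonresonant* if $1$ is algebraically simple and the other multipliers $\mu_j$, repeated according to algebraic multiplicity, satisfy $\prod_j\mu_j^{k_j}\neq1$ for every nonzero finitely supported sequence of integers $(k_j)$.

A nonresonant orbit has simple multipliers. It is also hyperbolic, since the relations $\mu^2=1$ and $\mu\bar\mu=1$ are excluded.

We give spaces of $C^r$ kinetics the Whitney topology. *Generic* means outside a meagre set.

**Theorem 1.** *Let $d\ge1$, $m\ge2$ and $2\le r\le\infty$. For generic $f\in C^r(\overline\Omega\times\mathbb R^m;\mathbb R^m)$:*

1. *every equilibrium of (1.1) is hyperbolic;*
2. *every periodic orbit is nonresonant, and hence hyperbolic;*
3. *the stable and unstable manifolds of any two of these, distinct or not, are transverse.*

In case (II) some asymmetry of the domain is needed. On a disc, for example, nonradial equilibria come in circles.

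**Definition 2.2.** A domain of class $C^k$, $k<\infty$, is *marked* if there is a nonempty open set $\Sigma\subset\partial\Omega$ such that:

- **(D1)** the sums $\sum_a\lambda_a^j$, $1\le j\le d-1$, where the $\lambda_a$ are the principal curvatures, are coordinates on $\Sigma$;
- **(D2)** the identity is the only Euclidean isometry mapping a nonempty open subset of $\Sigma$ into $\partial\Omega$;
- **(D3)** no nonempty open subset of $\Sigma$ is of class $C^\infty$.

**Theorem 2.** *Let $d\ge2$, $m>d(d+5)$ and $2\le r\le\infty$. There is $k_0=k_0(d)$ such that, on every marked domain of class $C^k$ with $k\ge k_0$, conclusions 1–3 hold for generic $f\in C^r(\mathbb R^m;\mathbb R^m)$.*

### 2.1. Further results

**Proposition 2.1.** *If $d\geq2$ and $d^2+4\le k<\infty$, a generic bounded domain of class $C^k$ is marked.*

**Proof.** Represent boundaries as normal graphs over a smooth hypersurface. A generic $C^k$ function is $C^{k+1}$ on no open set, which gives (D3). We show that (D1) and (D2) hold on an open dense set of domains.

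Take a smooth domain and a boundary point $y_0$ with positive curvatures. Perturb the quadratic terms of the local graph to make the curvatures distinct, and add $\varepsilon\sum_a x_a^3$ in principal coordinates. For small $\varepsilon\ne0$, (D1) holds on a neighbourhood $\Sigma_0$ of $y_0$ where the curvatures are positive.

Let $n=d^2+4$. Consider the isometric images of $\partial\Omega\setminus\Sigma_0$ that are tangent to $\partial\Omega$ at $y_0$. Their $n$-jets at $y_0$ form a compact set of dimension at most $d^2$. We can therefore move the jet of $\partial\Omega$ off this set by a small change, supported in $\Sigma_0$, of the Taylor coefficients of degrees $4,\dots,n$.

These properties persist for nearby domains and for all points of a small neighbourhood $\Sigma$ of $y_0$. An isometry as in (D2) must then map the given piece into $\Sigma_0$. By (D1) it fixes that piece pointwise. As the piece is not flat, the isometry is the identity. ⋄

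In case (I), the perturbation may be confined to an arbitrarily small region.

**Corollary 2.1.** *Let $f_0$ be smooth and let $G\Subset\Omega$ be a ball. Conclusions 1–3 are generic among the smooth kinetics $f(x,u)$ that equal $f_0$ for $x\notin G$.*

The proof is in Remark 4.1.

## 3. Control strategy for the proof of the main results

From now on we assume the hypotheses of Theorem 1 in case (I), and those of Theorem 2 in case (II).

#### Notation

Fix $R>0$. Let $K=\overline\Omega\times\overline B_R$ in case (I) and $K=\overline B_R$ in case (II). Set

$$
\mathcal F^2=C^2(K;\mathbb R^m),\qquad \mathcal F=C^\infty(K;\mathbb R^m).
$$

We consider only solutions with $\sup|u|<R$. A subset of $\mathcal F^2$ is *thin* if it is covered by countably many closed sets, each of which meets $\mathcal F$ in a nowhere dense subset of $\mathcal F$.

A *connecting solution* is a solution on $\mathbb R$, neither stationary nor periodic, that approaches the orbits of stationary or periodic solutions $u^\pm$ as $t\to\pm\infty$. We regard a solution as a function on

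$$
Z=\Omega,\qquad Z=\Omega\times\mathbb R/T\mathbb Z,\qquad\text{or}\qquad Z=\Omega\times\mathbb R,
$$

according as it is stationary, periodic with minimal period $T$, or connecting. At each point of $Z$ we define a subspace of $\mathbb R^m$:

$$
\mathcal T=\mathbb Ru_t\ \text{ in case (I)},\qquad \mathcal T=\operatorname{span}(u_t,\partial_1u,\dots,\partial_du)\ \text{ in case (II)}.
$$

### 3.1. Turning perturbations of the kinetics into controls

**Definition 3.1.** Let $f\in\mathcal F$. A *window* of $u$ is a nonempty open set $Q\subset Z$ such that $\hat u|_Q$ is an embedding and $\hat u(Q)$ does not meet the closure of $\hat u(Z\setminus Q)$. A real matrix field $M\in C_c^\infty(Q)$ is *admissible* if $M\mathcal T=0$.

Every nonempty open subset of a window is a window.

**Lemma 3.1.** *Let $Q$ be a window.*

*(a) For each $h\in C_c^\infty(Q;\mathbb R^m)$ there is $g\in\mathcal F$ with $g(\hat u)=h$ on $Z$.*

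*(b) For each admissible $M$ there is $g\in\mathcal F$ with $g(\hat u)=0$ and $g'(\hat u)=M$ on $Z$. For supports in a fixed compact set, $g$ depends linearly and continuously on $M$.*

**Proof.** Take a neighbourhood $\mathcal N$ of $\hat u(Q)$, disjoint from $\hat u(Z\setminus Q)$, and a smooth map $\pi:\mathcal N\to Q$ with $\pi\circ\hat u=\mathrm{id}$. In case (I), choose $\pi$ to preserve $x$. Let $\chi\in C_c^\infty(\mathcal N)$ equal $1$ near the image of the given support.

For (a), take $g=\chi\,h\circ\pi$. For (b), take

$$
g(\zeta)=\chi(\zeta)\,M(\pi\zeta)\big(\zeta_u-u(\pi\zeta)\big),
$$

where $\zeta_u$ is the $u$-component of $\zeta$. The derivative of $u\circ\pi$ in $\zeta_u$ has range in $\mathcal T$, so $g'(\hat u)=M$. ⋄

In the next statement, the dot product is extended bilinearly to $\mathbb C^m$.

**Theorem 3.** *There is a residual set $\mathcal R\subset\mathcal F$ such that the following hold for $f\in\mathcal R$.*

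*(a) Every equilibrium has a window. Every periodic or connecting solution has a window within any given open time interval.*

*(b) Let $Q\subset\Omega\times(0,T)$ be a window of a periodic solution $p$. If $v\in C([0,T];L^2)$ solves (2.1) along $p$ and $v\in\mathcal T$ on $Q$, then $v$ is a constant multiple of $p_t$.*

*(c) Let $Q$ be a window of an equilibrium $e$. Let $\phi$ and $\psi$ be Dirichlet eigenfunctions of $D\Delta+f'(\hat e)$ and $D\Delta+f'(\hat e)^{\top}$, respectively, for the eigenvalue $\mathrm i\beta$, with $\beta\in\mathbb R\setminus\{0\}$. Then $\operatorname{Re}\int\psi\cdot M\phi\ne0$ for some admissible $M$.*

### 3.2. Multiplicative controllability of the multipliers

Let $f\in\mathcal R$, and let $p$ be a periodic solution whose multiplier $1$ is algebraically simple. Take a cylinder $Q=G\times(t_1,t_2)$, with $0<t_1<t_2<T$, whose closure lies in a window. Let $\mathcal M$ be the Fréchet space of admissible fields vanishing outside $Q$. Let $U_M$ be the time-$T$ map of (1.2) on $L^2$.

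Fix $\varepsilon\in(0,1)$ such that no multiplier has modulus $\varepsilon$. Suppose that $n\ge1$ multipliers other than $1$, counted with multiplicity, have modulus larger than $\varepsilon$. For real operators $U$ near $U_0$, let $P(U)$ be the Riesz projection given by small circles around these multipliers.

Fix a real basis $(b_j)$ of the range of $P(U_0)$. Let $\Theta(U)\in\mathbb R^{n\times n}$ be the matrix of $U$ on the range of $P(U)$, in the basis $(P(U)b_j)$. For small $M$, the eigenvalues of $\Theta(U_M)$ are the eigenvalues of $U_M$ other than $1$ with modulus larger than $\varepsilon$.

**Theorem 4.** *For every sufficiently small neighbourhood $\mathcal N$ of $0$ in $\mathcal M$, the set $\{\Theta(U_M):M\in\mathcal N\}$ has nonempty interior in $\mathbb R^{n\times n}$.*

### 3.3. Proof of Theorems 1 and 2

We need a form of the parametric transversality theorem.

**Lemma 3.2.** *Let $E_1,E_2$ be separable Banach spaces, and let $\Psi(z,f)$ be a $C^1$ map from an open subset of $E_1\times\mathcal F^2$ to $E_2$, with $D_z\Psi$ Fredholm. Assume that $\Psi$ is smooth when $f$ is restricted to any finite-dimensional affine subspace of $\mathcal F$. Call a zero singular if $D_z\Psi$ is not onto there.*

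*If $D\Psi$ maps $E_1\times\mathcal F$ onto $E_2$ at every zero with $f\in\mathcal R$, then the set of $f$ having a singular zero is thin.*

**Proof.** By Lyapunov–Schmidt reduction, the zeros near a given one have the form $(\zeta(\xi,f),f)$, with $\xi$ in a finite-dimensional ball and $\zeta$ continuous. Being a singular zero is a closed condition on $(\xi,f)$. By compactness of closed balls and separability, the singular zeros in any open set therefore project onto an $F_\sigma$ subset of $\mathcal F^2$. Since $\mathcal F$ is a Baire space, it suffices to show that the set in the statement meets $\mathcal F$ in a meagre set.

At a zero with $f\in\mathcal R$, choose a finite-dimensional space $\mathcal G\subset\mathcal F$ such that $D\Psi$ is onto on $E_1\times\mathcal G$. This persists in a neighbourhood $\mathcal N_1\times\mathcal N_2$. For smooth $f\in\mathcal N_2$, the zeros of $(z,g)\mapsto\Psi(z,f+g)$, with $z\in\mathcal N_1$ and $g\in\mathcal G$ small, form a smooth finite-dimensional manifold. Sard's theorem, applied to its projection on $\mathcal G$, gives arbitrarily small $g$ for which $f+g$ has no singular zero in $\mathcal N_1$.

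Thus the singular zeros in $\mathcal N_1\times\mathcal N_2$ project onto a set that is meagre in $\mathcal F$. Countably many such neighbourhoods cover the zeros with $f\in\mathcal R$, and $\mathcal F\setminus\mathcal R$ is meagre. ⋄

We also note that, for any nonempty open $Q\subset\Omega\times(0,t)$,

$$
\Big\{\int_0^tU(t,s)h(s)\,ds:\ h\in C_c^\infty(Q)\Big\}\quad\text{is dense in }X.\tag{3.1}
$$

Indeed, if $\xi\in X^*$ annihilates this set, the adjoint solution $U(t,s)^*\xi$ vanishes on $Q$. By (F2) it vanishes for all $s<t$, so $\xi=0$.

**Step 1:** *Equilibria.* On $W^{2,q}\cap W_0^{1,q}$, with values in $L^q$, consider

$$
\Psi_0(e,f)=D\Delta e+f(\hat e).
$$

Take a zero with $f\in\mathcal R$. An element annihilating the range of $D\Psi_0$ solves the adjoint equation. By Lemma 3.1(a) it vanishes on a window, so it is zero by (F2). By Lemma 3.2, the eigenvalue $0$ occurs only for a thin set of $f$.

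Next, for complex-valued $\psi\ne0$ and real $\beta\ne0$, consider

$$
\Psi(e,\psi,\beta,f)=\big(\Psi_0(e,f),\ D\Delta\psi+f'(\hat e)^\top\psi-\mathrm i\beta\psi\big).
$$

Its derivative in $(e,\psi,\beta)$ has real index $1$. At a zero, the kernel contains the real plane $\{0\}\times\mathbb C\psi\times\{0\}$. Hence every zero is singular.

Let $f\in\mathcal R$, and let $(\phi_0,\phi)$ annihilate the range of $D\Psi$ at a zero. Varying $\psi$ gives $D\Delta\phi+f'(\hat e)\phi=\mathrm i\beta\phi$, with the Dirichlet condition. Varying $f$ as in Lemma 3.1(b) gives $\operatorname{Re}\int\psi\cdot M\phi=0$ for all admissible $M$. So $\phi=0$ by Theorem 3(c), and then $\phi_0=0$ as above. By Lemma 3.2, conclusion 1 holds outside a thin set.

**Step 2:** *The multiplier $1$.* Consider $\Psi(y,T,f)=S_f(T)y-y$ for $T>0$. The zeros for which $T$ is not a minimal period are those having a period in $[T/3,2T/3]$. They form a closed set, which we remove from the domain.

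A remaining zero is nonsingular exactly when

$$
\operatorname{Ran}(U(T,0)-I)+\mathbb Rp_t(0)=X,
$$

that is, when $1$ is algebraically simple. For $f\in\mathcal R$, Theorem 3(a), Lemma 3.1(a) and (3.1) show that $D_f\Psi$ has dense range, so $D\Psi$ is onto. Hence, outside a thin set, $1$ is algebraically simple for every periodic orbit.

**Step 3:** *Nonresonance.* By the implicit function theorem, an orbit with simple multiplier $1$ continues to a locally unique orbit $p_f$ with the same property, for $f$ in a closed neighbourhood $\mathcal V\subset\mathcal F^2$. By separability, countably many such families contain all these orbits.

Let $F_N$ be the set of $f\in\mathcal V$ for which the multipliers of $p_f$ other than $1$, of modulus at least $1/N$, satisfy a relation $\prod\mu_j^{k_j}=1$ with $0<\sum|k_j|\le N$. This set is closed, by continuity of eigenvalues.

Suppose that $F_N\cap\mathcal F$ has interior. Choose $f\in\mathcal R$ in that interior, and apply Theorem 4 with $\varepsilon<1/N$. The expression

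$$
\prod_{0<\sum|k_j|\le N}\Big(\prod_{k_j>0}\mu_j^{k_j}-\prod_{k_j<0}\mu_j^{-k_j}\Big)
$$

is symmetric in the eigenvalues of an $n\times n$ matrix, so it is a nonzero polynomial in the entries. It is therefore nonzero at $\Theta(U_M)$ for some arbitrarily small $M$. With $g$ from Lemma 3.1(b), we have $p_{f+g}=p_f$ and $f+g\notin F_N$, a contradiction. Thus conclusion 2 holds outside a thin set.

**Step 4:** *Transversality.* Take two local families of hyperbolic equilibria or periodic orbits. Again, countably many pairs suffice. With $\iota_f$ attached to the first and $H_f$ to the second, set

$$
\Psi(z,t,f)=H_f\big(S_f(t)\iota_f(z)\big),\qquad t>0.
$$

Every orbit in the intersection of the unstable and stable manifolds gives a zero, and it is transverse if this zero is nonsingular. Zeros given by stationary or periodic solutions are nonsingular, by hyperbolicity.

Let $f\in\mathcal R$, and let $u$ be the connecting solution given by a zero. Choose a window in $\Omega\times(0,t)$, and take $h$ and $g$ as in Lemma 3.1(a). The restrictions of $u$ to $(-\infty,0]$ and $[t,\infty)$ remain solutions for $f+\epsilon g$. By (F3), for small $\epsilon$ we have $\iota_{f+\epsilon g}(z)=u(0)$ and $H_{f+\epsilon g}(u(t))=0$. Therefore

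$$
D_f\Psi\,g=DH_f(u(t))\int_0^tU(t,s)h(s)\,ds.
$$

By (3.1), these vectors fill the finite-dimensional target. Lemma 3.2 gives conclusion 3 outside a thin set.

**Step 5:** *Conclusion.* Each equilibrium, periodic solution or connecting solution is bounded. So the exceptional kinetics in $C^r$ are covered by countably many closed sets $\{f:f|_K\in F\}$, with $R\in\mathbb N$ and $F\cap\mathcal F$ nowhere dense.

Each of these sets has empty interior. Indeed, let $\chi(u)$ be a cutoff equal to $1$ on $\overline B_R$. Given $f$, there is a smooth $\tilde f$, arbitrarily $C^r$-close to $f$ on the support of $\chi$, with $\tilde f|_K\notin F$. Then $f+\chi(\tilde f-f)$ is close to $f$ in the Whitney topology and lies outside the set. ⋄

## 4. Proof of Theorem 3

We first exclude some local configurations by counting jets, and then construct the windows.

### 4.1. Preliminary results

Consider functions $w(y)\in\mathbb R^m$ and $\theta(y)\in\mathbb R^s$ of $y\in\mathbb R^\rho$, $\rho\ge1$. In case (I) we take $y=(x,t)$, so that $\hat w=(x,w)$ is defined. For $1\le i\le m$, let $A_i$ and $B_i$ be real scalar linear differential operators in $y$, of order at most two. Their coefficients are fixed smooth functions of the jet $j^2\theta$, defined on an open set of jets.

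**Lemma 4.1.** *If $s<m$, then generic $f\in\mathcal F$ has the following property. Whenever smooth $w,\theta$ satisfy*

$$
A_iw^i=f^i(\hat w),\qquad B_iw^i=0\qquad(1\le i\le m)\tag{4.1}
$$

*on an open set where $\hat w$ is an immersion, some $B_i$ is the zero operator on a nonempty open subset.*

**Proof.** Put $P_n=\binom{n+\rho}{\rho}$. If the conclusion fails for $(w,\theta)$, there is a point near which every $B_i$ is nonzero and of constant order.

At that point, the linear maps $j^{n+2}w^i\mapsto j^n(B_iw^i)$ are onto. Indeed, a nonzero homogeneous operator of order $o$ with constant coefficients maps homogeneous polynomials of degree $l+o$ onto those of degree $l$. One can therefore solve degree by degree.

Let $\mathcal Z$ be the set of $(y,j^{n+2}\theta,j^{n+2}w)$ such that these maps are onto, $j^n(B_iw^i)=0$ for all $i$, and $\hat w$ is an immersion with value in the interior of $K$. It is an open subset of a vector bundle, and

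$$
\dim\mathcal Z=\rho+sP_{n+2}+m(P_{n+2}-P_n)=(s+o(1))P_n.
$$

Fix $n$ with $\dim\mathcal Z<mP_n$, and define

$$
E_f:\mathcal Z\to\mathbb R^{mP_n},\qquad E_f=\big(j^n(A_iw^i-f^i(\hat w))\big)_i.
$$

Let $\mathcal G$ be the space of polynomial kinetics of degree at most $n+1$. Since $\hat w$ is an immersion, $g\mapsto j^n(g(\hat w))$ is onto from $\mathcal G$. Hence $\{(z,g):E_{f+g}(z)=0\}$ is a manifold of dimension less than $\dim\mathcal G$. Its projection on $\mathcal G$ has measure zero.

It follows that the set of $f$ for which $E_f$ vanishes somewhere in a given compact subset of $\mathcal Z$ has empty interior. This set is closed, and countably many compact sets cover $\mathcal Z$. ⋄

We shall use the following observation. If a local diffeomorphism $\sigma=(\xi,\tau)$ of space-time preserves one operator $L_i$, then locally

$$
\sigma(x,t)=(Jx,t+c),\qquad J\text{ a Euclidean isometry}.\tag{4.2}
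$$

Indeed, comparing coefficients gives $\nabla\xi^a\cdot\nabla\xi^b=\delta^{ab}$, $\nabla\tau=0$, $L_i\xi=0$ and $L_i\tau=1$. Thus $\xi(\cdot,t)$ is an isometry, $\xi_t=0$ and $\tau_t=1$.

In the next lemma, solutions are smooth and local, with no boundary condition.

**Lemma 4.2.** *There is a residual set $\mathcal R\subset\mathcal F$ whose elements have the following properties.*

**(R1)** *Let $u,v$ be solutions, with $\hat u$ an immersion and $\hat u=\hat v\circ\sigma$ for a local diffeomorphism $\sigma$. Then $\sigma$ has the form (4.2) on some open set. The same holds for stationary solutions as functions of $x$, with $\sigma=J$.*

**(R2)** *Let $u$ be a solution with $\hat u$ an immersion. Let $Y$ be a vector field on space-time, parallel to $\partial_t$ in case (I), such that $Yu$ solves the linearized equation. Then, on some open set, $Y=Y_0+c\partial_t$, where $Y_0$ is a Killing field of $\mathbb R^d$ and $c$ is constant.*

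**(R3)** *In case (II), $f(0)\neq0$. Moreover, if a solution $u$ has constant rank $\rho$ with $1\le\rho\le d$, then on some open set one of the $L_i$ maps functions of $u$ to functions of $u$.*

**(R4)** *Let $e$ be a stationary solution with $\hat e$ an immersion in $x$, and let $\beta\ne0$ be real. Let $\phi,\psi$ be nowhere vanishing solutions of the eigenvalue equations in Theorem 3(c). Then $\operatorname{Re}((\ell\cdot\phi)\psi)\not\equiv0$ for some smooth real field $\ell\perp\mathcal T$.*

**Proof.** We use Lemma 4.1 finitely many times and intersect the resulting residual sets.

**Step 1:** *(R1) and (R2).* Take $w=u$ and $A_i=L_i$. For (R1), take $B_i=L_i-\sigma^*L_i$, where $\sigma^*$ denotes pullback. For (R2), take $B_i=[L_i,Y]$. In both situations $B_iu^i=0$.

The map $\sigma$, or the field $Y$, is described by one function in case (I) and by $d+1$ functions in case (II). So $s<m$, and some $B_i$ vanishes on an open set. Apply (4.2) to $\sigma$, or to the flow of $Y$.

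The stationary form of (R1) is trivial in case (I). In case (II) it is proved in the same way, with $-\kappa_i\Delta$ in place of $L_i$.

**Step 2:** *(R3).* The condition $f(0)\ne0$ is open and dense. Choose local coordinates $(y,z)$ on space-time in which $u=w(y)$, with $y\in\mathbb R^\rho$ and $w$ an immersion.

On functions of $y$, the operators $\partial_t$ and $\Delta$ act through $\rho(\rho+5)/2$ coefficients, namely

$$
\partial_ty^a,\qquad \Delta y^a,\qquad \nabla y^a\cdot\nabla y^b\quad(a\le b).
$$

Freezing $z$ gives operators $L_{i,z}$ in $y$ with $L_{i,z}w^i=f^i(w)$.

For two values $z,z'$, apply Lemma 4.1 with $A_i=L_{i,z}$ and $B_i=L_{i,z}-L_{i,z'}$. Here $\theta$ is the list of the $\rho(\rho+5)<m$ coefficients. The lemma applies on every open subset, so by continuity, at every $y$ some $B_i$ vanishes.

Now fix $z'$. One of the finitely many closed sets $\{(y,z):L_{i,z}=L_{i,z'}\text{ at }y\}$ has interior. This proves (R3).

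**Step 3:** *(R4).* Suppose that $\operatorname{Re}((\ell\cdot\phi)\psi)\equiv0$ for all $\ell\perp\mathcal T$.

Assume first that $\ell\cdot\phi\equiv0$ for all such $\ell$. In case (I), $\mathcal T=0$ and so $\phi=0$, which is excluded. In case (II), $\phi=(Y_1+\mathrm iY_2)e$ for real vector fields $Y_1,Y_2$ in $x$. Then $e^i$ is annihilated by both

$$
\kappa_i[\Delta,Y_1]+\beta Y_2\qquad\text{and}\qquad\kappa_i[\Delta,Y_2]-\beta Y_1.
$$

Apply Lemma 4.1 twice, with $A_i=-\kappa_i\Delta$ and $s=2d+1$. On some open set, one operator of each family vanishes. Their second order parts show that $Y_1$ and $Y_2$ are Killing fields there, so they commute with $\Delta$. Hence $Y_1=Y_2=0$ there, and $\phi$ vanishes, which is again excluded.

So $\ell\cdot\phi\ne0$ on some open set. There $\psi=e^{\mathrm i\theta}w$, with $\theta$ and $w\ne0$ real and smooth. The equation for $\psi$ becomes

$$
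2\kappa_i\nabla\theta\cdot\nabla w^i+(\kappa_i\Delta\theta-\beta)w^i=0,\tag{4.3}
$$

$$
D(\Delta w-|\nabla\theta|^2w)+f'(\hat e)^\top w=0.\tag{4.4}
$$

Since $\beta\neq0$, we can move to a point where $\nabla\theta\ne0$. Since $\dim\mathcal T^\perp\ge2$, we can choose two coordinates of $\mathbb R^m$ onto which $\mathcal T^\perp$ projects surjectively.

We repeat the count in the proof of Lemma 4.1, with $\rho=d$. Consider the tuples $(x,\beta,j^{n+2}\theta,j^{n+2}w,j^{n+2}e)$ that satisfy the open conditions above and the $n$-jet of (4.3). They form a manifold of dimension $(m+1+o(1))P_n$.

Let $E_f$ consist of the $n$-jets of $D\Delta e+f(\hat e)$ and of the two chosen components of (4.4). It has $(m+2)P_n$ entries, and perturbations $g\in\mathcal G$ change them arbitrarily. To see this, first prescribe $g(\hat e)$. Then use the local construction of Lemma 3.1(b) with $M=w\ell^\top/|w|^2$. This leaves $g(\hat e)$ unchanged and adds an arbitrary section $\ell$ of $\mathcal T^\perp$ to (4.4). Only the $(n+1)$-jet of $g$ matters.

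For large $n$, it follows as before that $E_f$ has no zero for generic $f$. There are finitely many choices of the two coordinates, so (R4) holds generically. ⋄

### 4.2. Homogeneous kinetics near the boundary

In this subsection we are in case (II), and $f\in\mathcal R$. Let $u$ be stationary, periodic or connecting, and let $\delta$ be the distance to $\partial\Omega$.

We write $O(\delta^n)$ for $\delta^n$ times a function that is sufficiently differentiable up to $\Sigma$. The number of derivatives used below depends only on $d$, and this fixes $k_0$.

Near a suitable point of $\Sigma\times\mathbb R$, some component of $u$ satisfies

$$
u^j=\delta^ba,\qquad a\ne0,\quad b\in\{1,2\}.\tag{4.5}
$$

If $u$ is not stationary, apply (F2) to $u_t$. In any time interval, it gives a point where $\partial_\nu u_t^j\ne0$. After a small change of time, also $\partial_\nu u^j\neq0$, so $b=1$.

If $u$ is stationary, take $b=1$ unless $\partial_\nu u\equiv0$ on $\Sigma$. In that event $D\partial_\nu^2u=-f(0)\ne0$ on $\Sigma$, and we take $b=2$.

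Let $V\subset\Omega$ be a small connected collar of an open piece $\Sigma'\subset\Sigma$ around this point. Let $I$ be a small time interval such that (4.5) holds on $\overline V\times I$.

**Lemma 4.3.** *If $V$ and $I$ are small enough, $u$ has rank $\dim Z$ somewhere in $V\times I$.*

**Proof.** Define

$$
r_0=|u^j|^{1/b},\qquad r_{n+1}=r_n|\nabla r_n|^{-1/(n+1)}.
$$

Then $r_1=\delta+O(\delta^2)$. If $n\ge1$ and $r_n=\delta+a_n\delta^{n+1}$, then

$$
|\nabla r_n|=1+(n+1)a_n\delta^n+O(\delta^{n+1}),
$$

so $r_{n+1}=\delta+O(\delta^{n+2})$. For a given $i$, set

$$
h_0=r_{d+1},\qquad h_1=-\kappa_i^{-1}L_ih_0,\qquad h_{l+1}=\nabla h_0\cdot\nabla h_l\quad(1\le l\le d-2).
$$

With $\partial_\delta=\nabla\delta\cdot\nabla$, we obtain

$$
h:=(h_0,\dots,h_{d-1})=(\delta,\ \Delta\delta,\ \partial_\delta\Delta\delta,\dots,\partial_\delta^{d-2}\Delta\delta)+O(\delta^2).
$$

On $\Sigma$ we have $\partial_\delta^l\Delta\delta=-l!\sum_a\lambda_a^{l+1}$. By (D1), $D_xh$ is invertible near $\Sigma$. Also $h_t=O(\delta^2)$.

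If $u$ is not stationary, the Jacobian of $(h,u^j)$ equals $\det D_xh\,(u_t^j+O(\delta^2))$. This is nonzero for small $\delta>0$, because $\partial_\nu u_t^j\ne0$. So in all cases, after shrinking, $(h,u^j)$ has rank $\dim Z$ throughout $V\times I$, for each $i$.

Suppose that $u$ has smaller rank everywhere in $V\times I$. Restrict to an open set where the rank is constant and positive. By (R3), on a smaller set some $L_i$ preserves the functions of $u$. The identity

$$
2\kappa_i\nabla v\cdot\nabla w=vL_iw+wL_iv-L_i(vw)
$$

shows that this class is also closed under scalar products of gradients. Thus $(h,u^j)$ is a function of $u$ there, which contradicts its rank. ⋄

**Lemma 4.4.** *Let $v$ solve (1.1) for all times. If $u(x,t)=v(Jx,t+c)$ on a nonempty open subset of $V\times I$, with $J$ an isometry, then $J$ is the identity.*

**Proof.** Both sides solve the same equation. By (F2), they agree on $W\times I'$, where $W$ is a component of $\Omega\cap J^{-1}\Omega$ meeting $V$, and $I'\subset I$ is an interval.

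At each point of $\partial W$ one side vanishes, and hence both do. By (4.5), $V$ does not meet $\partial W$. So $V\subset W$ and $J\Sigma'\subset\overline\Omega$.

Suppose that $Jy\in\Omega$ for some $y\in\Sigma'$. For $t\in I'$, the function $u^j(\cdot,t)$ then has a $C^\infty$ extension near $y$. By (4.5), $\Sigma'$ is locally a regular zero set of this extension or of one of its first derivatives. This contradicts (D3). Therefore $J\Sigma'\subset\partial\Omega$, and (D2) applies. ⋄

### 4.3. End of the proof of Theorem 3

**Step 1:** *Proof of (a).* Choose a small open set $O\subset Z$, within the given time interval, and a linear map $\Pi$ such that $\Pi\hat u$ is a diffeomorphism on $O$. In case (I) this is immediate for equilibria. For other solutions it is possible because $u_t$ vanishes on no open set, by (F2). In case (II) use Lemma 4.3, and take $O$ within $V\times I$ (within $V$ for equilibria).

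Let $\Gamma$ be the closure of $\hat u(Z\setminus O)$. The set $O\setminus\hat u^{-1}(\Gamma)$ is a window unless it is empty. Suppose that it is empty.

Every point of $\Gamma$ is a value of $\hat u$ on $Z\setminus O$, a value of $\hat u^\pm$ if $u$ is connecting, or a value taken over $\partial\Omega$. Values of the last kind are not taken on $O$; in case (II) this follows from (4.5).

Let $v$ be $u$, or one of the $u^\pm$ regarded as a function of $(x,t)$. By Sard's theorem, the critical values of $\Pi\hat v$ form a $\sigma$-compact null set, which is meagre. The regular points are covered by countably many compact sets $C$, near each of which $\Pi\hat v$ is a diffeomorphism. When $v=u$, replace $C$ by $C\setminus O$.

The relatively closed sets $O\cap\hat u^{-1}(\hat v(C))$ cover $O$ up to a meagre set. By Baire's theorem, one of them has interior. There

$$
\hat u=\hat v\circ\sigma,\qquad \sigma=(\Pi\hat v)^{-1}\circ\Pi\hat u,
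$$

and $\sigma$ takes its values outside $O$ if $v=u$.

By (R1), $\sigma$ has the form (4.2) on a smaller set, with no time variable for equilibria. Moreover $J$ is the identity. In case (I) this holds because $\sigma$ preserves $x$, and in case (II) by Lemma 4.4.

By (F2), $u(t)=v(t+c)$ for all $t$. If $v=u^\pm$, this contradicts the definition of a connecting solution. If $v=u$, then $\sigma$ is the identity of $Z$, which contradicts the location of its values.

**Step 2:** *Proof of (b).* Since $\hat p$ is an immersion on $Q$, we can write $v=Yp$ there, with $Y$ smooth. By (R2) and (F2), $v=Y_0p+cp_t$ on $\Omega\times I'$ for some interval $I'$. In case (I), $Y_0=0$.

In case (II), the boundary condition gives $(Y_0\cdot\nu)\partial_\nu p=0$ on $\Sigma\times I'$. As in Section 4.2, $\partial_\nu p\not\equiv0$ there. So $Y_0$ is tangent to an open piece of $\Sigma$. Applying (D2) to its flow gives $Y_0=0$.

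In both cases $v=cp_t$ on $[0,T]$, by (F2).

**Step 3:** *Proof of (c).* By (F2), there is an open subset of $Q$ on which neither $\phi$ nor $\psi$ vanishes. Take $\ell$ from (R4) on this subset. Then $M=a\ell^\top$ has the required property for a suitable real test function $a$. ⋄

**Remark 4.1** (proof of Corollary 2.1). In case (I), the set $O$ can be chosen over any ball $G$. Lemma 4.2 is then needed only for local solutions over $G$. In the counts, replace $\mathcal G$ by $\chi(x)\mathcal G$, where $\chi$ is smooth, positive in $G$ and zero elsewhere. All other perturbations come from Lemma 3.1 and can be supported over $G$. The proof of Theorem 1 therefore applies in the affine spaces of kinetics equal to $f_0$ for $x\notin G$.

## 5. Proof of Theorem 4

We begin with two properties of the smooth map $\Theta$.

First, $D\Theta(U)$ maps $\{A:Ap_t(0)=0\}$ onto $\mathbb R^{n\times n}$ for all $U$ near $U_0$. At $U_0$, this is seen by taking $A=P(U_0)AP(U_0)$. It persists by continuity.

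Second, every entry of $D\Theta(U)A$ is a finite sum of terms $\langle\psi,A\phi\rangle$, with $\phi,\psi\in L^2$. Indeed, with $(b_i^*)$ dual to $(b_j)$, the matrix $\Theta$ is a rational function of the numbers

$$
\langle b_i^*,U^lP(U)b_j\rangle=\frac1{2\pi\mathrm i}\oint z^l\langle b_i^*,(z-U)^{-1}b_j\rangle\,dz,\qquad l=0,1.
$$

Differentiation replaces the resolvent by $(z-U)^{-1}A(z-U)^{-1}$. There are finitely many poles inside the contour, and the residue at each is a sum of the stated form.

**Step 1:** *An identity forced by lack of controllability.* Put $\Phi(M)=\Theta(U_M)$, and take $\mathcal N$ open. Choose $M_0\in\mathcal N$ where $D\Phi$ has maximal rank. If this rank is $n^2$, the theorem follows from the submersion theorem. Suppose instead that a linear form $\eta\ne0$ annihilates the range of $D\Phi(M_0)$.

If $D\Phi(M_0)M_1=0$, then $\eta D^2\Phi(M_0)[M_1,M_2]=0$ for every $M_2$. Otherwise $\epsilon^{-1}D\Phi(M_0+\epsilon M_2)M_1$ would converge to a vector outside the range of $D\Phi(M_0)$, and the rank would increase for small $\epsilon\ne0$. So the symmetric form $\eta D^2\Phi(M_0)$ factors through $D\Phi(M_0)$ in both arguments.

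Let $A_1,A_2,A_{12}$ be the first derivatives and the mixed second derivative of $M\mapsto U_M$ at $M_0$, in directions $M_1,M_2$. Set $\Lambda=\eta\circ D\Theta(U_{M_0})$. The chain rule gives a bounded bilinear form $\mathfrak b$ on $\mathcal L(L^2)$, independent of $M_1,M_2$, such that

$$
\Lambda(A_{12})=\mathfrak b(A_1,A_2).\tag{5.1}
$$

By the two properties of $\Theta$, we can write

$$
\Lambda(A)=\sum_{j=1}^N\langle\psi_j^T,A\phi_j^0\rangle
$$

with real functions, where the $\psi_j^T$ are linearly independent and

$$
\phi_j^0\notin\mathbb Rp_t(0)\quad\text{for some }j.\tag{5.2}
$$

From now on, $U(t,s)$ is the evolution operator of (1.2) with $M=M_0$. Put $\phi_j(t)=U(t,0)\phi_j^0$ and $\psi_j(t)=U(T,t)^*\psi_j^T$. Fix a smooth field $\ell\perp\mathcal T$ near $\overline Q$, and set $\alpha_j=\ell\cdot\phi_j$. We shall prove that all the $\alpha_j$ vanish on $Q$.

**Step 2:** *Two impulses separated by diffusion.* For $a\in C_c^\infty(G;\mathbb R^m)$ and $t_1<s<t_2$, define

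$$
K_a(s)=U(T,s)\,a\,\ell(s)^\top U(s,0).
$$

Apply the interior estimates to $U(s,0)v$ and $U(T,s)^*z$ in the pairing $\langle K_a(s)v,z\rangle$. This shows that $K_a$ is smooth in $s$, with

$$
\|\partial_s^kK_a(s)\|_{\mathcal L(L^2)}\le C_k\|a\|_{L^1}.\tag{5.3}
$$

In (5.1), take $M_1=\vartheta_1(t)a\ell^\top$ and $M_2=\vartheta_2(t)b\ell^\top$, with $a,b\in C_c^\infty(G;\mathbb R^m)$. Let $\vartheta_1,\vartheta_2$ tend to Dirac masses at times $s<t$. Duhamel's formula gives

$$
\int_Gb(x)\cdot\mathcal E_a(x,t)\,dx=\mathfrak b(K_a(s),K_b(t)),
$$

where

$$
\mathcal E_a(x,t)=\sum_j\psi_j(x,t)\ \ell(x,t)\cdot\big[U(t,s)(\alpha_j(s)a)\big](x).
$$

For fixed $s$, this function is smooth on $G\times[s,t_2)$. Differentiate $k$ times in $t$, let $t\downarrow s$, and use (5.3). We get

$$
\|\partial_t^k\mathcal E_a(\cdot,s)\|_{L^\infty(G)}\le C_k'\|a\|_{L^1}.
$$

By the differential equation, $\partial_t^k\mathcal E_a(x_0,s)$ depends only on the germ of $a$ at $x_0$. Cutting off $a$ near $x_0$ makes its $L^1$ norm arbitrarily small without changing this germ. So all these derivatives vanish, and

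$$
\mathcal E_a(x_0,s+\tau)=O(\tau^k)\quad\text{as }\tau\downarrow0,\quad\text{for all }k,\ a,\ x_0.\tag{5.4}
$$

**Step 3:** *Choice of the profile.* We prescribe the local shape of the data through the factor $a$, and diffusion converts that shape into a change of the value at $x_0$.

Fix $(x_0,s)\in Q$ and an index $l$ with $\ell^l(x_0,s)\ne0$. Let $\mathbf e_l$ be the corresponding basis vector, and let $\gamma$ be the Gaussian kernel of $e^{\kappa_l\Delta}$ on $\mathbb R^d$.

Suppose that $w\in C_c^\infty(G)$ satisfies $w(x_0+y)=w_*(y)+O(|y|^{\nu+1})$, where $w_*$ is a homogeneous polynomial of degree $\nu$, possibly zero. Then

$$
[U(s+\tau,s)(w\mathbf e_l)](x_0)=\tau^{\nu/2}\Big(\int\gamma w_*\Big)\mathbf e_l+O(\tau^{(\nu+1)/2}).\tag{5.5}
$$

To see this, grade the Taylor series of the solution by giving weight $1$ to $y$ and weight $2$ to $\tau$. Its lowest nonzero part solves $v_\tau=D\Delta v$, so it is determined by its value at $\tau=0$. Hence no part of weight less than $\nu$ occurs, and the part of weight $\nu$ is $e^{\tau\kappa_l\Delta}w_*\,\mathbf e_l$.

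Now fix a component $c$ and put

$$
w_k(x)=\frac1{k!}\sum_j\partial_t^k\psi_j^c(x_0,s)\,\alpha_j(x,s).
$$

We claim that every $w_k$ vanishes to infinite order at $x_0$. Otherwise, let

$$
\nu=\min_k\,(2k+\operatorname{ord}_{x_0}w_k)<\infty.
$$

For $2k\le\nu$, let $q_k$ be the Taylor part of $w_k$ of degree $\nu-2k$. The polynomial $q=\sum q_k$ is nonzero, since these degrees are distinct.

Choose $a(x_0+y)=a_*(y)\mathbf e_l$ for small $y$, with $a_*$ a homogeneous polynomial of degree $\nu'$. Expand $\psi_j^c(x_0,s+\tau)$ in powers of $\tau$ and apply (5.5) to each term. This yields

$$
\mathcal E_a^c(x_0,s+\tau)=\ell^l(x_0,s)\,\tau^{(\nu+\nu')/2}\int\gamma\,a_*q+O(\tau^{(\nu+\nu'+1)/2}).
$$

By (5.4), $\int\gamma a_*q=0$ for every homogeneous polynomial $a_*$. Hence $\int\gamma q^2=0$, a contradiction. This proves the claim.

Thus $\sum_j\partial_t^k\psi_j\,\partial_x^\beta\alpha_j=0$ on $Q\cap\{\ell\ne0\}$, for all $k$ and all multi-indices $\beta$. Differentiating in $x$ and using induction, we can move the spatial derivatives onto $\psi_j$:

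$$
\sum_j\alpha_j\,\partial_t^k\partial_x^\beta\psi_j=0\qquad\text{on }Q\cap\{\ell\ne0\}.\tag{5.6}
$$

**Step 4:** *Conclusion.* Suppose that $\alpha=(\alpha_1,\dots,\alpha_N)$ is nonzero on an open subset of $Q$. Then $\ell\ne0$ there. At each point $z$ of this subset, let $V(z)\subset\mathbb R^N$ be the span of all the vectors

$$
\big(\partial_t^k\partial_x^\beta\psi_j^c(z)\big)_{1\le j\le N}.
$$

By (5.6), $V(z)\ne\mathbb R^N$.

Near a point where its dimension is maximal, $V$ is a smooth subbundle spanned by finitely many of these vectors. Their derivatives again lie in $V$, so $V$ is constant there. Hence a nontrivial constant combination of the $\psi_j$ vanishes on an open set. By (F2), the same combination of the $\psi_j^T$ is zero. This contradicts their independence.

So $\ell\cdot\phi_j=0$ on $Q$ for every $\ell\perp\mathcal T$, that is, $\phi_j\in\mathcal T$ on $Q$. In particular $M_0\phi_j=0$ everywhere, and $\phi_j$ solves (2.1). By Theorem 3(b), every $\phi_j$ is a constant multiple of $p_t$. This contradicts (5.2) and proves Theorem 4. ⋄
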